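\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bbc{{\mathbb C}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\gt{{\mathfrak t}}
\def\cala{{\mathcal A}}
\def\cald{{\mathcal D}}
\def\calh{{\mathcal H}}
\def\call{{\mathcal L}}
\def\caln{{\mathcal N}}
\def\calp{{\mathcal P}}
\def\calr{{\mathcal R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Non-Isolated CSC Sasaki Rays]{Simply Connected Toric Contact Manifolds with Many and with Non-Isolated Rays of Constant Scalar Curvature Sasaki Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
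In every odd dimension greater than 3 we construct simply connected manifolds with infinitely many inequivalent toric contact structures, each having more than any prescribed number of inequivalent rays of constant scalar curvature (CSC) Sasaki metrics. In all sufficiently large odd dimensions we construct simply connected toric contact manifolds whose CSC rays form positive dimensional families. Thus CSC rays need not be isolated in the Sasaki cone, which answers a question of Boyer, Huang, Legendre and T{\o}nnesen-Friedman. On a toric contact 5-manifold we show that the number of CSC rays is always finite.
\end{abstract}

\maketitle

\section{Introduction}

Closed toric contact manifolds of Reeb type are classified by polyhedral cones \cite{BG00,Ler03}, and each carries a cone of Sasakian structures parameterized by their Reeb fields. At most one ray of this Sasaki cone contains a Sasaki-Einstein metric \cite{MSY08}. Legendre \cite{Leg11} discovered that uniqueness fails for constant scalar curvature (CSC), already on $S^2\times S^3$. Boyer and T{\o}nnesen-Friedman \cite[Theorems 1.1 and 1.2]{BT14} then found, in each odd dimension greater than 5, simply connected manifolds with infinitely many inequivalent toric contact structures, each with at least three CSC rays. Their manifolds are circle quotients of products of spheres, a class whose topology has since been studied further by Shen and Su \cite{SS26}. The recent examples in \cite{BT26,LST26} again exhibit three rays.

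Two questions arise. Is the number of CSC rays bounded in a given dimension? Are CSC rays at least isolated? The second is Problem 1 of Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite{BHLT19}, and it is recorded as open in \cite{LST26}. Isolation is known in several cases, among them toric 5-manifolds whose cone has four facets \cite{Leg11} and metrics satisfying an eigenvalue bound \cite{BHLT17,LLS25}. We show that the answer to both questions is no.

Throughout, a ray $\bbr^+\xi$ is a {\it CSC ray} if some torus invariant Sasakian structure with the given contact structure and with Reeb field $\xi$ has constant scalar curvature. As usual, the CR structure may depend on the ray. Two rays are {\it equivalent} if an automorphism of the moment cone takes one to the other. Our first result replaces the three rays of \cite{BT14} by any number.

\begin{theorem}\label{many}
Let $n\geq 2$ and $N\geq 2$. The connected sum $\#N(S^2\times S^{2n-1})$ carries infinitely many toric contact structures of Reeb type, pairwise inequivalent as contact structures, each of which has at least $N+1$ pairwise inequivalent CSC rays.
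\end{theorem}

The main result is that a single Sasaki cone can contain a continuum of CSC rays.

\begin{theorem}\label{continuum}
Let $d\geq 1$. For every sufficiently large $n$ there is a closed simply connected manifold of dimension $2n+1$ with infinitely many toric contact structures of Reeb type, pairwise inequivalent as toric contact structures, such that in each of them the set of CSC rays contains a $d$-dimensional submanifold of the projectivized Sasaki cone. In particular, each has uncountably many inequivalent CSC rays, and CSC rays need not be isolated.
\end{theorem}

Some restriction on the dimension is necessary:

\begin{theorem}\label{five}
A closed toric contact $5$-manifold of Reeb type has only finitely many CSC rays.
\end{theorem}

So in dimension 5 the number of toric CSC rays is finite but unbounded. We do not determine the least dimension in which it can be infinite. Nor do we decide whether the structures of Theorem \ref{continuum} remain inequivalent when the torus action is forgotten.

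Our metrics are not explicit. We locate critical points of the Einstein-Hilbert functional, verify uniform K-stability by convex analysis, and apply the known existence theorem recalled as Theorem \ref{exist}. For Theorem \ref{continuum} we arrange that, on the $(d+6)$-dimensional fixed subspace of a symmetry group, the functional depends only on six polynomials. One critical point in these six variables then gives a $d$-dimensional critical set. This imposes exact equations on the cone, and we solve them in integers by means of Kamke's extension of the Hilbert-Waring theorem.

\section{Toric Contact Structures of Reeb Type}

\subsection{Good Cones}\label{goodsec}
Let $\dim\gt=n+1\geq 3$. A {\it labelled cone} is a strictly convex polyhedral cone $C\subset\gt^*$ with non-empty interior, together with one {\it label} $\ell\in\gt$ for each facet, vanishing on that facet and positive inside $C$. It is {\it good} for a lattice $\caln\subset\gt$ containing the labels if exactly $n$ labels vanish on each edge and these are part of a basis of $\caln$.

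A good cone is the moment cone of a unique closed toric contact manifold $(M,\cald)$ of Reeb type, with torus $\gt/\caln$ \cite{Ler03}. Its Sasaki cone $\gt^+$ is the interior of the dual of $C$. If $\caln'$ is the span of the labels, then $\pi_1(M)=\caln/\caln'$ \cite{Ler04}; the cone is also good for $\caln'$, and then describes the universal cover. When $\caln'=\caln$, the Delzant construction identifies $H_2(M,\bbz)$ with the lattice of relations among the labels, and the value of $c_1(\cald)$ on a relation is the sum of its coefficients.

The automorphisms of $C$, that is, the lattice automorphisms permuting the labels, form a finite group. Since maximal tori in the compact Sasaki automorphism group are conjugate, Sasakian structures on inequivalent rays are not isomorphic, even after a transverse homothety.

\subsection{Truncation and the Diffeomorphism Type}
Let $\ell_1,\dots,\ell_n$ be the labels vanishing on an edge $E$ of a good cone, and complete them to a basis of $\caln$ by an element $\zeta$ positive on $E$. Let $a_i,b$ be positive integers with $\gcd(a_i,b)=1$ for all $i$, and suppose that $\ell=\sum a_i\ell_i-b\zeta$ is positive on all other edges. We call $C'=C\cap\{\ell\geq0\}$, with the additional label $\ell$, a {\it truncation} of $C$.

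\begin{lemma}\label{trunc}
The cone $C'$ is good. For fixed $C,E,\zeta,b$, the diffeomorphism type of its manifold $M'$ depends only on the $a_i$ modulo $2b$. If $b=1$, then $M'$ is obtained from $M$ by surgery on a circle. The same holds for several truncations that remove disjoint pieces.
\end{lemma}

\begin{proof}
The labels at a new edge are $\ell$ and the $\ell_j$ with $j\neq i$, for some $i$. Modulo the latter, $\ell$ is the primitive vector $a_i\ell_i-b\zeta$. So $C'$ is good.

The part of $M$ over $\{\ell\leq0\}$ is an invariant tube $D^{2n}\times S^1$. The manifold $M'$ is the contact cut \cite{Ler01}: remove the open tube, and collapse the orbits of the circle acting on $S^{2n-1}\times S^1$ with weights $(a_1,\dots,a_n;-b)$. The map $(z,\theta)\mapsto(\theta^{\gamma_1}z_1,\dots,\theta^{\gamma_n}z_n,\theta)$ changes the weights $a_i$ to $a_i-b\gamma_i$. If $b=1$ we can make them all zero, and then collapsing amounts to attaching $S^{2n-1}\times D^2$. If all $\gamma_i$ are even, the map comes from a contractible loop in $SO(2n)$. It therefore extends to a diffeomorphism of the complement of the tube supported in a collar, and this identifies the two cuts.
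\end{proof}

\section{CSC Rays and Stability}

\subsection{The Einstein-Hilbert Functional}
On a facet with label $\ell$ of a cone or polytope define $d\sigma$ by $d\sigma\,d\ell=dx$, where $dx$ is Lebesgue measure. For $\xi\in\gt^+$ put
$$V(\xi)=\int_Ce^{-\xi}dx,\qquad S(\xi)=\int_{\partial C}e^{-\xi}d\sigma,\qquad F=\log V+\frac SV.$$
By Euler's identity, $dF=0$ is equivalent to $dS=n\,dV$, and it implies $S=(n+1)V$. So each critical ray of the Einstein-Hilbert functional $S^{n+1}/V^n$ contains exactly one critical point of $F$, and $F$ has no others. Every CSC ray is critical \cite{Leg11,BHLT17}.

Let $P_\xi=C\cap\{\xi=1\}$, with the restricted labels. Radial integration shows that $\xi$ is critical for $F$ if and only if Donaldson's functional \cite{Don02}
$$\call(f)=\int_{\partial P_\xi}f\,d\sigma-n(n+1)\int_{P_\xi}f\,dx$$
vanishes on affine functions.

For a polytope $K$ with a measure $\sigma$ on $\partial K$ and an interior point $o$, set
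$$\kappa(K,\sigma,o)=\inf\Big\{\int_{\partial K}f\,d\sigma\ :\ f:K\to[0,\infty]\text{ convex},\ f(o)=0,\ \int_Kf\,dx=1\Big\}.$$
We call a critical point $\xi$ of $F$ {\it stable} if $\kappa(P_\xi,\sigma,o)>n(n+1)$ for some $o$. Then there is $\delta>0$ with $\call(f)\geq\delta\int_{\partial P_\xi} f\,d\sigma$ for all convex $f\geq f(o)=0$. In other words, $P_\xi$ is uniformly K-stable with constant extremal affine function. We use the following known result.

\begin{theorem}\label{exist}
If $C$ is good, every stable critical point of $F$ spans a CSC ray.
\end{theorem}

Indeed, by \cite[Theorem 1.1]{Leg18} a uniformly K-stable simple labelled polytope has a symplectic potential solving Abreu's equation, and symplectic potentials on $P_\xi$ give toric Sasakian structures with Reeb field $\xi$ \cite{Abr10,Leg11}. The analytic input is the theorem of Chen and Cheng \cite{CC21}, whose Sasakian version is due to He \cite{He18} and He and Li \cite{HL18}.

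\subsection{Limits of Polytopes}
On the pyramid with apex $o$ over a facet with label $\ell$, polar coordinates $x=o+\tau(x'-o)$ give
\begin{equation}\label{polar}
dx=\ell(o)\,\tau^{\dim K-1}d\tau\,d\sigma(x').
\end{equation}
Since $f(x)\leq\tau f(x')$, we obtain as in \cite{ZZ08}
\begin{equation}\label{ray}
\kappa(K,\sigma,o)\geq\Big(1+\frac1{\dim K}\Big)\frac{\sigma(\partial K)}{\vol K}\qquad\text{if all labels agree at $o$.}
\end{equation}

We need a form of Donaldson's compactness argument \cite[Section 5]{Don02} that allows new facets with very large labels.

\begin{definition}
Labelled polytopes $K_j$ with interior points $o_j$ converge {\it tamely} to $(K,\sigma,o)$ if $K_j\to K$, $o_j\to o$, $\sigma_j\to\sigma$ weakly, and the following holds. There are $c>0$, $\eps_j\to0$, and for each $j$ at most $c$ affine functions $\rho\geq0$ on $K_j$, with $\rho(o_j)\leq c$, such that
\begin{enumerate}
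\item[(T1)] each facet with $\ell(o_j)>c$ lies in one of the sets $\{\rho\leq\eps_j\}$;
\item[(T2)] $\int_{\{\rho\leq\eps\}}f\,dx\leq c\,\eps\int_{\partial K_j}f\,d\sigma_j$ for $\eps\leq1/c$ and all convex $f\geq0$.
\end{enumerate}
\end{definition}

If the labels are bounded, no $\rho$ is needed. To verify (T2) we use the {\it chord test}: it suffices to find a vector $X$ such that the chords parallel to $X$ which meet $\{\rho\leq\eps\}$ have parameter length $O(\eps)$ and end on facets with $d\ell(X)=O(1)$. This follows from Fubini's theorem, because the mean of $f$ on a chord is at most the mean of its two end values. Polytopes in converging hyperplanes are compared by parallel projection.

\begin{lemma}\label{lsc}
Under tame convergence $\liminf\kappa(K_j,\sigma_j,o_j)\geq\kappa(K,\sigma,o)$. For a labelled polytope the infimum defining $\kappa$ is attained.
\end{lemma}

\begin{proof}
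Translate so that $o_j=o=0$. Take competitors $f_j$ for which $\int f_jd\sigma_j$ tends, along a subsequence, to the lower limit $\kappa_*$, which we may assume finite. Non-negative convex functions of integral 1 are locally bounded. So a subsequence converges locally uniformly in the interior of $K$ to a convex $f\geq f(0)=0$.

Let $\theta<1$ be close to 1. The part of $K_j\setminus\theta K_j$ in the pyramids over facets with $\ell(0)\leq c$ contributes $O(1-\theta)$ to $\int f_jdx$, by \eqref{polar}. The rest lies in the sets $\{\rho\leq\eps_j+c(1-\theta)\}$ and contributes $O(\eps_j+1-\theta)$. Hence $\int_Kf\,dx=1$. Since $f_j(\theta x)\leq f_j(x)$, weak convergence gives $\int f(\theta x)\,d\sigma\leq\kappa_*$. The increasing limit of $f(\theta x)$ as $\theta\to1$ is therefore a competitor on $K$ with boundary integral at most $\kappa_*$. A constant sequence gives the second assertion.
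\end{proof}

\section{Connected Sums of $S^2\times S^{2n-1}$}

In this section we prove Theorem \ref{many}. Let $\caln$ have basis $u_1,\dots,u_{n-1},w_0,w_1$, and put $u=\sum u_i$. For a positive integer $l$ define
$$w_{j+1}=(2+2jl)w_j-w_{j-1}\quad(1\leq j\leq N),\qquad v_j=w_j-u\quad(0\leq j\leq N+1).$$
Then $u_1,\dots,u_{n-1},v_j,v_{j+1}$ is a basis for every $j$, and
\begin{equation}\label{rel}
v_{j+1}=(2+2jl)v_j+2jl\,u-v_{j-1}.
\end{equation}
Let $C_j$ be the cone with labels $u_1,\dots,u_{n-1},v_0,\dots,v_{j+1}$, and let $C=C_N$.

\subsection{The Topology and the First Chern Class}

\begin{proposition}\label{top}
The cone $C$ is good, its manifold is $\#N(S^2\times S^{2n-1})$, and different values of $l$ give inequivalent contact structures.
\end{proposition}

\begin{proof}
The orthant $C_0$ gives $S^{2n+1}$. Inductively, $C_{j-1}$ has the two edges $\{u=w_0=0\}$ and $\{u=w_j=0\}$, and on each other edge $w_{i-1}=w_i=u$ for some $i\leq j$. On $C_{j-1}$ the sequence $w_0,\dots,w_j$ is non-negative and convex. So on every edge except $\{u=w_j=0\}$ we have $w_{j-1}\leq w_j$ and $w_j>0$, whence $w_{j+1}>w_j\geq u$. By \eqref{rel}, $C_j$ is a truncation of $C_{j-1}$ with $b=1$, and its edges are again as described.

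The value of $c_1(\cald)$ on the relation \eqref{rel} is $-2njl$, so all these manifolds are spin. Surgery on a circle in a simply connected manifold of dimension $2n+1\geq5$ adds an $S^{2n-1}$-bundle over $S^2$ as a connected summand, and spin forces this bundle to be trivial. Finally, the relations \eqref{rel} form a basis of $H_2$. So $c_1(\cald)$ has divisibility $2nl$, which is a contact invariant.
\end{proof}

\subsection{The CSC Rays}

\begin{proof}[Proof of Theorem \ref{many}]
Fix $j\in\{0,\dots,N\}$ and use $u_1,\dots,u_{n-1},v_j,v_{j+1}$ as coordinates, so that $C$ lies in the positive orthant $O$. If $w_{j+1}>w_j/(2l+1)$ at a point of $O$, then $w_{j+1}<w_{j+2}<\cdots$ there, so $v_i>v_{j+1}$ for $i\geq j+2$. Thus these labels cut $O$ only within $\{w_{j+1}\leq w_j/(2l+1)\}$. Likewise the labels $v_i$ with $i<j$ cut $O$ only within $\{w_j\leq w_{j+1}/(2l+1)\}$.

As $l\to\infty$ these two regions shrink to edges of $O$. In a cross-section the additional facets have area tending to zero and bounded $\sigma$-density, the latter because their labels are bounded below at the barycenter. Hence $F$ converges smoothly, on compact subsets of the Sasaki cone of $O$, to the function $\sum(\xi_i-\log\xi_i)$ of the orthant. This has a non-degenerate critical point at $u+v_j+v_{j+1}$. So for large $l$ there is a critical point $\xi^j$ of $F$ converging to it.

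We claim that $P_{\xi^j}$ converges tamely to the standard simplex with its barycenter. For $j<N$ take $\rho=w_{j+1}$, and define $X$ by
$$u_i(X)=1\ \text{ for all $i$},\qquad w_{N+1}(X)=0,\qquad \xi^j(X)=0.$$
Descending induction gives $|w_{i-1}(X)|\geq(2l+1)|w_i(X)|$. Hence $w_j(X)\to n-1$, and $v_i(X)\to1-n$ for all $i>j$. On $\{\rho\leq\eps\}$ both $u_1$ and $v_{j+1}$ are at most $\eps$, so the chords parallel to $X$ have length $O(\eps)$. They stay near the vertex $v_j=1$ of the simplex, so they end on facets labelled by some $u_i$, or by some $v_i$ with $i>j$. The chord test applies. The other end is treated symmetrically with $\rho=w_j$, and the claim follows.

By \eqref{ray} the standard simplex has $\kappa\geq(n+1)^2$. So Lemma \ref{lsc} and Theorem \ref{exist} show that $\xi^0,\dots,\xi^N$ span CSC rays for large $l$.

It remains to distinguish them. An automorphism of $C$ preserves $F$, so one that relates two of the rays relates the points $\xi^j$ themselves. It then preserves the set of numbers $(2l)^{-1}\max_{P_{\xi^j}}\ell$, where $\ell$ runs over the labels. As $l\to\infty$ this number tends to $0$ for $u_i,v_j,v_{j+1}$, to $j$ for $v_{j-1}$, to $j+1$ for $v_{j+2}$, and to infinity for the other labels. The finite non-zero limits form the set $\{j,j+1\}\cap\{1,\dots,N\}$, which determines $j$ since $N\geq2$. Proposition \ref{top} completes the proof.
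\end{proof}

\section{The Five Dimensional Case}

\begin{proof}[Proof of Theorem \ref{five}]
Let $n=2$, and let $x_i(\xi)$ be the values of $\xi$ on generators of the edges of $C$, in cyclic order. Any three of the $x_i$ are linearly independent. The function $S$ is a sum of positive multiples of the $1/(x_ix_{i+1})$. For any triangulation of the polygon, $V$ is a sum of positive multiples of $1/(x_ix_jx_k)$ over its triangles.

Consider the algebraic set of points of $\gt\otimes\bbc$ where no $x_i$ vanishes, $V\neq0$ and $dS=2\,dV$. We show that it is finite. On it $S=3V$ by Euler's identity, so $V$ is constant on each irreducible component. A component of positive dimension, on which $V=V_0$ say, is unbounded. It therefore contains a sequence $\eta/\eps$ with $\eps\to0$, $\eta\to\eta_0$ and $z(\eta)=1$ for a fixed linear form $z$. Put $G=S-2\eps V$. By homogeneity, at $\eta$ we have
$$S=3\eps V,\qquad G=V_0\,\eps^{-2},\qquad dG=0,$$
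where $\eps$ is held fixed in $dG$.

Since $G$ is unbounded, one or two of the $x_i$ vanish at $\eta_0$. If $x_i$ and $x_{i+1}$ vanish, then $x_ix_{i+1}S$ has a non-zero limit while $x_ix_{i+1}V$ is bounded. This contradicts $S=3\eps V$.

So either a single form $x$ vanishes, or two non-adjacent forms $x,y$ do. In the second case we may assume $|x|\leq|y|$ along the sequence, and we use $x,y,z$ as coordinates. Triangulate so that each of the corresponding vertices belongs to just one triangle. Near $\eta_0$ this gives
$$G=\frac{\beta-2\eps\alpha}{x}+\frac{\beta'-2\eps\alpha'}{y},$$
where $\alpha,\beta,\alpha',\beta'$ are holomorphic, $\alpha(\eta_0)\neq0$, and the second term is absent in the first case. The equation $x\,\partial_xG=0$ shows that the first term is bounded. Hence the second term is present and asymptotic to $V_0\eps^{-2}$. It follows that $y$, $x$ and $\eta-\eta_0$ are $O(\eps^2)$. Boundedness of the first term now gives $\beta(\eta_0)-2\eps\alpha(\eta_0)=O(\eps^2)$, which is impossible.
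\end{proof}

\section{Families of Polytopes}

We now prepare the proof of Theorem \ref{continuum}. Fix $r=d+6$. Let $\calp_j$ be the space of forms of degree $j$ in $x=(x_1,\dots,x_r)$. Put $s=\sum x_i$ and $\Delta=\{x\geq0,\ s=1\}$, and let $e_j$ be the elementary symmetric polynomials. We first choose a pair of polynomials, then realize it by a family of polytopes, and finally make the family integral.

\subsection{The Polynomials}
Let $\cala=\bigoplus\cala_j$ be the graded algebra generated by the components of
$$I(x)=\Big(s,\ x_1,\ \sum x_i^2,\ e_{r-1},\ e_r,\ \prod_{i\geq2}(x_1+2x_i)\Big).$$
The differential $dI$ has rank six at every positive point with $x_2,\dots,x_r$ distinct. To see this, replace the last three components by $\sum x_i^{-1}$ and the logarithms of the last two. A linear relation among the differentials then makes $x_2,\dots,x_r$ roots of
$$c_0+c_2T+c_3T^{-2}+c_4T^{-1}+c_5(x_1+2T)^{-1},$$
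and this has at most four roots unless all its coefficients vanish.

Let $J$ consist of the last five components of $I$, made homogeneous of degree zero by dividing by powers of $s$. For $(p,q)\in\cala_k\oplus\cala_{k-1}$, both positive on $\Delta$, write
\begin{equation}\label{W}
W=\sum_i\frac1{x_i}+\frac qp=e_r^{-1/r}\,\Psi(J).
\end{equation}
We say that $(p,q)$ {\it has a valley} if the minimum of $\Psi(J(x))$ over the open orthant is attained at a single value $J^0$ of $J$, this value is a non-degenerate critical point of $\Psi$, and $J^0=J(x^0)$ for a point $x^0$ where $dI$ has rank six. Since $e_r^{1/r}\sum x_i^{-1}$ tends to infinity at $\partial\Delta$, this is an open condition in $\cala_k\oplus\cala_{k-1}$.

\begin{lemma}\label{valley}
For all large $k$ there is $q\in\cala_{k-1}$, with every coefficient positive, such that $(s^k,q)$ has a valley.
\end{lemma}

\begin{proof}
Choose $x^0$ where $dI$ has rank six, and put $J^0=J(x^0)$. Let $q=s^{k-1}\psi(J)$ with $\psi=\psi_0+c|J-J^0|^2$. Here $\psi_0$ is the affine function with $\psi_0(J^0)=1$ that makes $J^0$ critical for
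$$\Psi=e_r^{1/r}\sum x_i^{-1}+e_r^{1/r}s^{-1}\psi(J).$$
For large $c$, the function $\psi$ is positive and $J^0$ is a non-degenerate local minimum. The first summand exceeds $\Psi(J^0)$ outside a compact subset of the interior of $\Delta$. So increasing $c$ further makes $J^0$ the only global minimum. None of this depends on $k$, and $q\in\cala_{k-1}$ for $k>2r$. P\'olya's theorem \cite{Pol28} says that a form positive on $\Delta$, multiplied by a high power of $s$, has all coefficients positive.
\end{proof}

\subsection{Realization over the Reals}
A {\it family} consists of polytopes $K_i=-K_i\subset\bbr^k$, $1\leq i\leq r$, with a common normal fan, and a choice of inward facet normals $\nu$ invariant under $\nu\mapsto-\nu$. For $x\geq0$ we have the labelled Minkowski sum
$$K_x=\sum x_iK_i=\{z:\ u_\nu:=\nu(z)+h_\nu(x)\geq0\text{ for all }\nu\},$$
where the $h_\nu$ are linear forms. The {\it polynomials} of the family are
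$$p(x)=\vol K_x\in\calp_k,\qquad q(x)=\sigma(\partial K_x)\in\calp_{k-1}.$$
With the fan and the normals fixed, $h=(h_\nu)$ ranges over a relatively open convex cone $\calh$, and $(p,q)$ depends polynomially on $h$. We call the family {\it flexible} if
\begin{enumerate}
\item[(F1)] the map $\calh\to\calp_k\oplus\calp_{k-1}$ is a submersion at $h$;
\item[(F2)] $\kappa(K_x,\sigma,0)>\big(1+\frac1{2k}\big)\,q(x)/p(x)$ for all $x\in\Delta$.
\end{enumerate}
By Lemma \ref{lsc} and compactness of $\Delta$, (F2) passes from a limit to the late terms of a sequence of families, provided convergence is tame along every convergent sequence in $\Delta$. In particular flexibility is open in $\calh$. So the pairs of polynomials of flexible families form an open set.

\begin{proposition}\label{real}
For all large $k$ there is a flexible family whose pair of polynomials has rational coefficients, lies in $\cala_k\oplus\cala_{k-1}$, and has a valley.
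\end{proposition}

\begin{proof}
Take $q$ from Lemma \ref{valley}. We modify the cube $sQ$, where $Q=[-\frac12,\frac12]^k$. Corner cuts will control the volume, and small heavy facets will control the boundary measure.

The form $R=\int_{|\mu|\leq1/2}(s+\mu\cdot x)^kd\mu$ is a polynomial in $s$ and $\sum x_i^2$, so it lies in $\cala_k$. A non-zero linear functional on $\calp_k$ that is non-negative on all the integrands is positive on almost all of them. Hence $R$ is interior to the convex cone they generate. By Steinitz's theorem,
$$R=\sum_j(\tau_j^0)^k\lambda_j^k,\qquad\tau_j^0>0,$$
with at most $2\dim\calp_k$ terms, where the linear forms $\lambda_j$ are positive on $\Delta$ and the $\lambda_j^k$ span $\calp_k$. For large $k$ there are at most $2^{k-1}$ terms, so we may assign to each $j$ its own pair of opposite corners of $sQ$. Cut off these corners by simplices with legs $\eta\tau_j\lambda_j(x)$, where $\eta$ is small and $\tau_j$ is near $\tau_j^0$. The resulting polytope $K'_x$ has
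$$\vol K'_x=s^k-\frac{2\eta^k}{k!}\sum\tau_j^k\lambda_j^k .$$

Let $\beta$ index the choices of a pair $\pm e$ of corners of $Q$ together with a monomial $x^\beta=x_{i_1}\cdots x_{i_{k-1}}$. Choose pairwise non-parallel unit vectors $\theta_\beta$ near $e/|e|$, each exposing a vertex of $K'_x$. Choose an orthonormal basis $v_1,\dots,v_{k-1}$ of $\theta_\beta^\perp$, no member of which is orthogonal to another $\theta_{\beta'}$. For $\eps,\tau_\beta>0$ put
$$Z^\beta_x=\sum_{a=1}^{k-1}(x_{i_a}+\eps s)\big[-\tfrac12v_a,\tfrac12v_a\big],\qquad K_x=K'_x+\eps\sum_\beta\tau_\beta Z_x^\beta .$$
The normal fan of $K_x$ does not depend on $x\in\Delta$, $\tau$ or $\eps$. The facets with normals $\pm\theta_\beta$ are translates of $\eps\tau_\beta Z^\beta_x$. Give these facets normals of length $\eps^{k-1}$, and all others normals of length $1/\delta$. Here $\delta>0$ is fixed so that $q-2k\delta s^{k-1}$ has positive coefficients.

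The polynomials of this family depend polynomially on $(\tau,\eps)$, and at $\eps=0$ they equal
$$\Big(\vol K'_x,\ \ \delta\area(\partial K'_x)+2\sum_\beta\tau_\beta^{k-1}x^\beta\Big).$$
This is a submersion in $\tau$, as the $\lambda_j^k$ span $\calp_k$ and the $x^\beta$ span $\calp_{k-1}$. It takes the value $(s^k-2\eta^kR/k!,\ q)$ when $\tau_j=\tau_j^0$ and $2^k\tau_\beta^{k-1}$ is the coefficient of $x^\beta$ in $q-\delta\area(\partial K'_x)$. That coefficient is positive for small $\eta$. By the implicit function theorem, for small $\eps>0$ there is a nearby $\tau$ which gives the same value and satisfies (F1). For small $\eta$ this pair has a valley.

Let $\eta\to0$, with $\eps$ tending to zero fast enough. For $x\in\Delta$ the polytopes $K_x$ tend to $Q$ with bounded labels. Their boundary measures tend to $\delta$ times area plus equal masses at the $2^k$ corners, with total mass $q(x)$. The mean of a convex function over the corners of $Q$ is at least its mean over $\partial Q$. So by \eqref{ray} the limit has $\kappa\geq(1+1/k)q(x)$, and (F2) holds for small $\eta$. Finally, by openness we can move the pair to a nearby rational point of $\cala_k\oplus\cala_{k-1}$.
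\end{proof}

\subsection{Realization over the Integers}
We use Kamke's key theorem \cite{Kam21}; see also \cite{Hu20}.

\begin{theorem}\label{kamke}
For $k\geq2$ there are positive integers $N_0,A$ and numbers $0<\alpha_j<\beta_j$, $2\leq j\leq k$, with the following property. If $Z_1,\dots,Z_k$ are multiples of $A$, $Z_1$ is large enough, and $\alpha_j<Z_j/Z_1^j<\beta_j$ for $j\geq2$, then there are non-negative integers $z_1,\dots,z_{N_0}$ with $\sum_iz_i^j=Z_j$ for $1\leq j\leq k$.
\end{theorem}

\begin{lemma}\label{waring}
Let $k\geq3$, let $D$ be a multiple of $k!A$, and put $\calr=\bbz[1/D]$. There are an integer $N_1$ and an open set $\Omega\subset(0,\infty)^2$, with $0$ in its closure, such that every point of $\Omega\cap\calr^2$ is a sum of $N_1$ vectors
\begin{equation}\label{vector}
\Big(\big(\tfrac ba\big)^k,\ \big(k-\tfrac1a\big)\big(\tfrac ba\big)^{k-1}\Big),
\end{equation}
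where $a,b$ are positive integers, $a$ divides a power of $D$, and $b\equiv1\bmod D$.
\end{lemma}

\begin{proof}
Put $D'=AD^k$. By adding zeros we may assume that $D'$ divides $N_0$. Fix $\gamma_1=1$ and $\gamma_j\in(\alpha_j,\beta_j)$ for $1<j<k$. Let $\Omega$ consist of the points $(2X,2kY)$ with $Y=\gamma_{k-1}T^{k-1}$ and $\alpha_kT^k<X<\beta_kT^k$ for some $T>0$. Fix such a point.

Suppose that $B_k\sim a^kX$ and $B_{k-1}\sim a^{k-1}Y$, as $a\to\infty$, are multiples of $D'$. Put $B_0=N_0$, and choose multiples $B_j\sim\gamma_j(aT)^j$ of $D'$ for $1\leq j\leq k-2$. For large $a$ the numbers
$$Z_j=D^{-j}\sum_{i=0}^j(-1)^{j-i}\binom jiB_i$$
satisfy the hypotheses of Theorem \ref{kamke}. The resulting integers $b_i=1+Dz_i$ have power sums $B_j$.

Now let $X,Y\in\calr$, and let $a$ be a large power of $D$. Since $ka-1$ and $2ka-1$ are coprime, there are integers $y,y'$ with
$$(ka-1)y+(2ka-1)y'=2ka^kY/D',\qquad y=a^{k-1}Y/D'+O(a).$$
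Apply the previous paragraph to $a$ with $(B_k,B_{k-1})=(a^kX,D'y)$, and to $2a$ with $(B_k,B_{k-1})=((2a)^kX,2^kD'y')$. The corresponding $N_1=2N_0$ vectors \eqref{vector} add up to $(2X,2kY)$.
\end{proof}

To a family and an integer $m\geq2$ we attach the cone
\begin{equation}\label{cone}
C=\{(y,z)\in\bbr_{\geq0}^{r\times m}\times\bbr^k:\ z\in K_x\},\qquad x_i=\sum_{j=1}^my_{ij},
\end{equation}
with labels $y_{ij}$ and $u_\nu$. Here $n+1=rm+k$. For a smooth fan and integral data this describes a fiber join in the sense of Yamazaki \cite{Yam99}. We need much smaller $h_\nu$ than that permits, so we enlarge the lattice.

\begin{proposition}\label{integral}
Let $k\geq3$, and suppose that a flexible family has polynomials $(p,q)$ with rational coefficients. Then there are a family satisfying {\rm (F2)}, a power $L$ of $2$, and positive odd integers $g_1=1,g_2,\dots,g_r$ such that:
\begin{enumerate}
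\item the pair of polynomials of the family is a positive multiple of $(p,q)$;
\item for every $m$, the cone \eqref{cone} is good for the lattice $\caln$ spanned by the coordinates $y_{ij},z_i$ and by $\zeta=L^{-1}\sum g_ix_i$;
\item at some vertex of $K_x$ the normals form a basis of $\bbz^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: a smooth fan.} Let $K''=-K''$ be a polytope whose normal fan refines the given one, and fix symmetric normals for the new rays. The polynomials of $K_x+\eps sK''$ depend polynomially on $(h,\eps)$, and they are the old ones at $\eps=0$. By (F1) and Lemma \ref{lsc}, for small $\eps$ a small change of $h$ gives a flexible family with the finer fan and with polynomials exactly $(p,q)$. This applies to star subdivisions performed in opposite pairs.

Use this first to make the fan simplicial. The normals can then be perturbed without changing the combinatorial type, and $(p,q)$ can again be restored by (F1). So we may assume that, for some large integer $c$, all the $c\nu$ are primitive vectors of $\bbz^k$. Rescaling $z$ makes the normals themselves primitive. It preserves flexibility and multiplies $(p,q)$ by $c^{-k}$; we keep the name $(p,q)$.

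Let $D$ be a multiple of $k!A$ and of all denominators in $(p,q)$, and take $\calr,N_1,\Omega$ from Lemma \ref{waring}. By further star subdivisions \cite[Section 11.1]{CLS11}, with primitive normals, make the fan smooth with more than $N_1(k+1)^r$ opposite pairs of maximal cones. Let $h^0$ denote the support forms of this flexible family. The set $\calh$ is now open in the space of all symmetric $h$. Moreover, $k!$ times the volume and $(k-1)!$ times the boundary measure are integer polynomials in the support numbers, their coefficients being given by intersection numbers.

{\it Step 2: the lattice.} Let $B$ be a large power of $2$ congruent to $1$ modulo the odd part of $D$. Put $L=B^r$, $g_1=1$, and $g_i=1+B^{i-1}$ for $i\geq2$. Every $g_i$ is prime to $D$. Let $\Lambda$ be the lattice of linear forms spanned by $x_1,\dots,x_r$ and $\zeta$. Expansion in base $B$ shows that the multiples of $(B^{-r},\dots,B^{-1})$ are $O(1/B)$-dense modulo $\bbz^r$, and $\zeta$ is the image of this vector under a fixed unimodular map. So as $B\to\infty$ the lattice $\Lambda$ becomes dense, and $\zeta\to0$.

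{\it Step 3: removing the error.} For $\gamma\in\Gamma=\{1,\dots,k+1\}^r$ put $\lambda_\gamma=\zeta+D\sum\gamma_ix_i\in\Lambda$. Define a linear map $\Theta_\zeta:(\bbr^2)^\Gamma\to\calp_k\oplus\calp_{k-1}$ by
$$\Theta_\zeta\big((X_\gamma,Y_\gamma)_\gamma\big)=\Big(\frac2{k!}\sum X_\gamma\lambda_\gamma^k,\ \frac2{(k-1)!}\sum Y_\gamma\lambda_\gamma^{k-1}\Big).$$
The mixed differences of order $j$ of $\gamma\mapsto\lambda_\gamma^j$ are $j!D^j$ times the monomials of degree $j$. Hence $\Theta_\zeta$ is surjective over $\calr$, and so is its limit $\Theta_0$.

Fix a small $\omega\in\Omega^\Gamma$. By (F1) there is $h'$ near $h^0$ with polynomials $(p,q)+\Theta_0(\omega)$. For large $B$ approximate $h'$ by a symmetric $h$ with all $h_\nu\in\Lambda$. Its polynomials are $(p,q)+\mathcal E$, where $\mathcal E$ has coefficients in $\calr$ and tends to $\Theta_0(\omega)$ as $B\to\infty$. The affine space $\Theta_\zeta^{-1}(\mathcal E)$ passes close to $\omega$. It has a point over $\calr$ and a rational direction, so its points over $\calr$ are dense. Thus $\mathcal E=\Theta_\zeta(\omega')$ for some $\omega'\in(\Omega\cap\calr^2)^\Gamma$ close to $\omega$.

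Write each $\omega'_\gamma$ as a sum of $N_1$ vectors \eqref{vector}, and assign to each summand its own pair of opposite vertices of $K_x$. At such a vertex, with labels $u_1,\dots,u_k$, add the label
$$\ell=a(u_1+\dots+u_k)-b\lambda_\gamma .$$
All ratios $b/a$ are small when $\omega$ is small, so these cuts remove disjoint corner simplices. One cut lowers the volume and the boundary measure by
$$\frac{(b/a)^k\lambda_\gamma^k}{k!}\qquad\text{and}\qquad\Big(k-\frac1a\Big)\frac{(b/a)^{k-1}\lambda_\gamma^{k-1}}{(k-1)!},$$
respectively. So the new family has polynomials exactly $(p,q)$. This gives (1), and an uncut vertex gives (3).

As $\omega\to0$ the new families converge tamely to that of $h^0$. Indeed, at each cut take $\rho=\sum u_i$, and apply the chord test to the vector on which $du_1=1$, $du_2=-1$ and the other $du_i$ vanish. So (F2) holds for small $\omega$.

{\it Step 4: goodness.} An edge of \eqref{cone} is given by one non-zero coordinate $y_{ij}$ and a vertex of $K_x$. Since $g_i$ is odd, the lattice spanned by $\zeta$ and the $y$'s has a basis consisting of the $y$'s other than $y_{ij}$ and an element $\zeta'$ whose $y_{ij}$-coefficient is $1/L$. Adjoining the labels $u_1,\dots,u_k$ at a vertex of the smooth family gives a basis of $\caln$. This settles the uncut vertices. In this basis a new label $\ell$ has coefficient $a$ on each of $u_1,\dots,u_k$ and coefficient $-b(g_i+DL\gamma_i)$ on $\zeta'$. The latter is prime to $D$, hence to $a$. This settles the new vertices.
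\end{proof}

\section{Continuous Families of CSC Rays}

Fix a large $k$, and let $(p,q)$ be the pair given by Proposition \ref{real}. Define a linear operator on polynomials by
$$T_m\,x^\alpha=x^\alpha\prod_i\frac{m(m+1)\cdots(m+\alpha_i-1)}{m^{\alpha_i}},$$
and put
$$p_m=T_m^{-1}p,\qquad q_m=T_m^{-1}q+\frac1m\sum_i\partial_ip_m .$$
These have rational coefficients and differ from $p,q$ by $O(1/m)$. So for large $m$ they are the polynomials of a flexible family. Dividing its labels by $m^2$ gives a flexible family with polynomials $(p_m,m^2q_m)$. Apply Proposition \ref{integral} to it, and let $C$ be the resulting good cone \eqref{cone}. The common positive factor in the polynomials only adds a constant to $F$ and rescales $\call$, so we suppress it.

\subsection{The Critical Set}\label{critsec}
The group $G=(\mathfrak S_m)^r\times\{\pm1\}$ acts on $C$ by permuting $y_{i1},\dots,y_{im}$ for each $i$ and by $z\mapsto-z$. Its fixed points in $\gt^+$ are the vectors $\xi_t=\sum x_i/t_i$ with $t\in(0,\infty)^r$. Since $F$ is invariant, critical points of $t\mapsto F(\xi_t)$ are critical points of $F$.

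Put $\varpi=\prod_ix_i^{m-1}/(m-1)!$. Integrating first over the fibers of $x$, we find
\begin{align*}
V(\xi_t)&=\int p_m\,\varpi\,e^{-\xi_t}dx=m^ke_r(t)^mp(t),\\
S(\xi_t)&=\int\Big(m^2q_m\,\varpi+m\,p_m\sum_i\partial_i\varpi\Big)e^{-\xi_t}dx=m\,W(t)\,V(\xi_t).
\end{align*}
The last step is an integration by parts, and $W$ is given by \eqref{W}. So, up to a constant,
$$\frac1mF(\xi_t)=\log e_r(t)+W(t)+\frac1m\log p(t)=:\Phi_m(I(t)).$$

In the coordinates $J$ and $\varrho=e_r^{1/r}$ on the space of values of $I$, the limit of $\Phi_m$ is $r\log\varrho+\Psi(J)/\varrho$. It has a non-degenerate critical point at $J=J^0$, $\varrho=\Psi(J^0)/r$. This point is $I(t^0)$ for a multiple $t^0$ of $x^0$, and $I$ is a submersion at $t^0$. Hence for large $m$ there is $t^m=t^0+O(1/m)$ such that $I(t^m)$ is a non-degenerate critical point of $\Phi_m$. Near $t^m$ the set $\{I=I(t^m)\}$ is a manifold of dimension $r-6=d$, and it consists of critical points of $F$.

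\subsection{Stability}
Let $\xi=\xi_{t^m}$ and $\Pi=\{x\geq0:\xi(x)=1\}$. Let $\mu_m$ be the probability measure on $\Pi$ proportional to $p_m\varpi\,dx$, and put
$$\phi_m=\Big(1-\frac1m\Big)\sum_i\frac1{x_i}+\frac{q_m}{p_m}-\frac{n(n+1)}{m^2}.$$
For a function $f$ of $x$ alone, $\call(f)$ is a positive multiple of $\int f\phi_m\,d\mu_m$. Since $\xi$ is critical, $\phi_m$ is orthogonal to the affine functions.

\begin{lemma}\label{gauss}
For large $m$ we have $\phi_m\geq-O(1/m)$, and $\int f\phi_m\,d\mu_m>0$ for every $\mu_m$-integrable convex function $f$ on the interior of $\Pi$ that is not affine.
\end{lemma}

\begin{proof}
Identify $\Pi$ with $\Delta$ by $x_i=t_i^m\tilde x_i$. Let $\bar x$ be the barycenter of $\Delta$, and put $\eta=\sqrt m(\tilde x-\bar x)$. By \eqref{W}, the function $\tilde W(\tilde x)=W(t^0_1\tilde x_1,\dots,t^0_r\tilde x_r)$ is bounded below by a positive multiple of $e_r(\tilde x)^{-1/r}$, with equality at $\bar x$. Hence $\tilde W-\tilde W(\bar x)\geq c|\tilde x-\bar x|^2$ for some $c>0$.

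Up to an additive constant, $\phi_m=(1+O(1/m))\tilde W$ uniformly, and the error is $O(1/m)$ in $C^2$ near $\bar x$. So $m(\phi_m-\phi_m(\bar x))$ converges locally uniformly to a positive definite quadratic form $H(\eta)$. The density of $\mu_m$ in the variable $\eta$ converges locally uniformly to that of a centered Gaussian measure $\gamma$. It is dominated by a fixed multiple of a Gaussian, even after multiplication by $\sum1/\tilde x_i$. Since $\phi_m$ has mean zero, it follows that
\begin{equation}\label{limit}
m\phi_m\to\phi:=H-\int H\,d\gamma\ \text{ locally uniformly},\qquad m\phi_m\geq c'|\eta|^2-c'',
\end{equation}
with constants $c',c''>0$. This proves the first assertion.

Suppose that the second fails for functions $f_m$ along a sequence $m\to\infty$. After subtracting affine functions and scaling, we have $f_m\geq f_m(\bar x)=0$, $\int f_md\mu_m=1$ and $\int f_m\phi_md\mu_m\leq0$. A subsequence converges locally uniformly in $\eta$ to a convex $f\geq f(0)=0$. By \eqref{limit}, $m\phi_m\geq1$ outside a fixed ball and $m\phi_m\geq-c''$ inside it. So the integral of $f_m$ over this ball is at least $1/(1+c'')$, and $f\not\equiv0$. Fatou's lemma gives $\int f\phi\,d\gamma\leq0$.

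In suitable linear coordinates $\gamma$ is standard and $\phi=\sum H_i(\eta_i^2-1)$ with $H_i>0$. A convex function of one variable has non-negative Gaussian integral against $\eta^2-1$, and the integral is zero only if the function is affine. One sees this by subtracting the affine function that agrees with it at $\pm1$. So $f$ is affine in each variable. Being convex, it is affine, and therefore zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{stable}
For large $m$ the critical point $\xi=\xi_{t^m}$ is stable.
\end{proposition}

\begin{proof}
Let $o$ be an interior point of $P_\xi$ fixed by $G$, and suppose that $\kappa\leq n(n+1)$. By Lemma \ref{lsc} and averaging, there is a $G$-invariant convex $f\geq f(o)=0$ with integral 1 and $\call(f)\leq0$. Its boundary integral is finite, and hence so are all integrals below.

The fiber of $P_\xi$ over $(x,z)$ is a product of $r$ simplices, dilated by $x_1,\dots,x_r$. The mean $\bar f(x,z)$ of $f$ over this fiber is therefore convex, and it is even in $z$. On each simplex factor $f$ is smallest at the barycenter, by symmetry. By \eqref{ray} its mean over the boundary of that factor is at least its mean over the factor, with equality only if it is constant there. The ratio of boundary measure to volume for the $i$th factor is $m(m-1)/x_i$. Thus
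\begin{equation}\label{avg}
\call(f)\geq\int_\Pi\Big[\int_{\partial K_x}\bar f\,d\sigma+\Big(\sum_i\frac{m(m-1)}{x_i}-n(n+1)\Big)\int_{K_x}\bar f\,dz\Big]\varpi\,dx,
\end{equation}
with equality only if $f=\bar f$ almost everywhere.

Write $\bar f=f_0+f_1$ with $f_0(x)=\bar f(x,0)$. Then $f_0$ is convex, while $f_1$ is non-negative, convex in $z$, and zero at $z=0$. Applying (F2) to $f_1$ in \eqref{avg} gives
$$\frac{\call(f)}{m^2}\geq\int_\Pi f_0\,\phi_m\,p_m\varpi\,dx+\int_\Pi\Big(\phi_m+\frac{q_m}{2k\,p_m}\Big)\Big(\int_{K_x}f_1\,dz\Big)\varpi\,dx .$$
The ratio $q_m/p_m$ has a positive lower bound on $\Pi$ independent of $m$. So for large $m$, Lemma \ref{gauss} shows that both terms are non-negative, and that they vanish only if $f_0$ is affine and $f_1=0$. Since $\call(f)\leq0$, we conclude that $f$ is affine in the interior of $P_\xi$. As $f\geq f(o)=0$, it is zero there, a contradiction.
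\end{proof}

\subsection{Infinitely Many Toric Structures}

\begin{proof}[Proof of Theorem \ref{continuum}]
Fix a large $m$. Let $u_1^\pm,\dots,u_k^\pm$ be the labels at the vertex of Proposition \ref{integral}(3) and at its opposite, and put $\rho^\pm=\sum_iu_i^\pm$. For large $l\equiv1\bmod 2L$, let $C(l)$ be obtained from $C$ by adding the $2m$ labels
$$\ell_j^\pm=2s-3y_{1j}+l\rho^\pm=\sum_{(i,j')\neq(1,j)}(2+g_i)\,y_{ij'}+l\rho^\pm-L\zeta,\qquad1\leq j\leq m.$$
Each is negative on exactly one edge of $C$ and positive on the others. The removed pieces are disjoint, since on them $y_{1j}\geq2s/3$ and $\rho^\pm\leq s/l$. The numbers $2+g_i$ and $l$ are odd, so these are truncations with $b=L$.

By Lemma \ref{trunc}, all the $C(l)$ are good and their manifolds are diffeomorphic. So are their universal covers, which are closed and are described by the same labelled cones. The largest determinant of $n+1$ labels is an invariant of the toric contact structure, and it tends to infinity with $l$. We thus have infinitely many inequivalent toric contact structures on one simply connected manifold.

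The cone $C(l)$ is still $G$-invariant, and we compute its function $F$ at $\xi_t$. Each removed piece is the orthant in the unimodular coordinates $-\ell_j^\pm$, $u_i^\pm$ and $y_{ij'}$, $(i,j')\neq(1,j)$. In these coordinates $\xi_t$ has coefficients $1/t_1$, $l/t_1$ and $1/t_i+2/t_1$, respectively. So each truncation lowers $V$ by
$$v=\frac{t_1^{k+m}}{3^{m-1}\,l^k}\prod_{i\geq2}\Big(\frac{t_1t_i}{t_1+2t_i}\Big)^m,$$
and it lowers $S$ by
$$v\,\Big(m\sum_i\frac1{t_i}+\frac{2rm+kl-4}{t_1}\Big).$$
Both are functions of $I(t)$, and both tend to zero with all derivatives as $l\to\infty$. Therefore $F(\xi_t)$ is again a function of $I(t)$. By Section \ref{critsec}, for large $l$ this function has a critical point $I(t')$, with $t'\to t^m$.

The slices of $C(l)$ by $\xi_{t'}$ converge tamely to $P_\xi$. Indeed, the new facets have measure tending to zero and lie in $\{\rho^\pm\leq s/l\}$, and the chord test applies in the $z$-direction used in Step 3 of Proposition \ref{integral}. By Proposition \ref{stable} and Lemma \ref{lsc}, $\xi_{t'}$ is stable for large $l$.

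Fix such an $l$. By Lemma \ref{lsc} once more, $\xi_t$ is a stable critical point for every $t$ near $t'$ in the $d$-dimensional manifold $\{I=I(t')\}$. By Theorem \ref{exist} all these span CSC rays. They lie on the hypersurface $S=(n+1)V$, which meets each ray once and transversally, so they form a $d$-dimensional submanifold of the projectivized Sasaki cone. Each equivalence class of rays is finite by Section \ref{goodsec}.

Finally, $n+1=rm+k$, where $k$ is any large integer and $m$ is any integer large in terms of $k$. Letting $k$ run over $r$ consecutive values gives all sufficiently large $n$.
\end{proof}

\end{document}
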